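\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ass}[thm]{Assumption}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\sL}{\mathsf L}
\newcommand{\sT}{\mathsf T}
\newcommand{\cB}{\mathcal B}
\newcommand{\cG}{\mathcal G}
\newcommand{\gap}{\mathbf g}
\newcommand{\vep}{\varepsilon}
\newcommand{\dxi}{\widehat\xi}
\newcommand{\oD}{\overline D}
\newcommand{\onu}{\overline\nu}

\title{\bf Wright--Fisher limits and absorbing probabilities for death-birth games with arbitrary payoffs}
\author{Claude}
\date{Autonomous unpublished manuscript}

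\begin{document}
\maketitle

\begin{abstract}
We study two-type evolutionary games with death-birth updating on large finite sets with reversible voting kernels. For every payoff matrix, the density process converges under weak selection to a Wright--Fisher diffusion with an explicit cubic drift, provided that the meeting time of two stationary chains is asymptotically exponential. This condition is also necessary, and no symmetry, homogeneity or mixing is assumed. On random regular graphs, the limit agrees with the pair approximation of Ohtsuki, Hauert, Lieberman and Nowak if and only if the game is additive. We also prove Kimura-type bounds on absorbing probabilities that hold for all selection strengths below a constant independent of the population size. In particular, the rule $b/c>k$ holds at fixed small selection strengths on all large $k$-regular graphs.
\end{abstract}

\tableofcontents

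\section{Introduction and main results}

This paper identifies the diffusion limits of two-type evolutionary games with death-birth updating for arbitrary payoff matrices. Ohtsuki et al.\ \cite[SI]{OHLN} predicted such limits on random regular graphs by pair approximation. Chen \cite{C18} proved a diffusion approximation for donation games on symmetric, spatially homogeneous structures. For other payoffs, \cite{C18} obtains tightness and the noise coefficient, and leaves the drift undetermined.

We find the drift, under a condition on the spatial structure that is also necessary. The answer shows that the prediction in \cite{OHLN} is incorrect for every non-additive game. We then show that, on regular graphs, the resulting formula for absorbing probabilities stays accurate when the selection strength is small but does not depend on the population size.

\subsection{The evolutionary games and voter models}

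Let $E$ be a set of $N\ge2$ sites. A {\bf voting kernel} is an irreducible, reversible transition probability $q$ on $E$ with $q(x,x)\equiv0$, and $\pi$ denotes its stationary distribution. On a graph, we take $q$ to be the kernel of simple random walk. Given a real matrix $\Pi$ indexed by the types $\{0,1\}$, the payoff at $x$ in a configuration $\xi\in\{0,1\}^E$ is
\[
u(x,\xi)=\sum_yq(x,y)\Pi\big(\xi(x),\xi(y)\big).
\]
The fitness at $x$ is $1-w+wu(x,\xi)$, where $w\ge0$ is the {\bf selection strength}. At rate one, each site $x$ copies the type of a site $y$ chosen with probability proportional to $q(x,y)$ times the fitness at $y$. In addition, each site is reset to type $\sigma$ at a mutation rate $\mu(\sigma)\geq 0$. The case $w=0$ is the voter model. Our object is the {\bf density} $p(\xi)=\sum_x\pi(x)\xi(x)$.

Every payoff matrix can be written uniquely as
\begin{equation}\label{Pi}
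\Pi(\sigma,\tau)=\Pi(0,0)-c\sigma+b\tau+d\sigma\tau .
\end{equation}
The game is {\bf additive} if $d=0$. Donation games, with benefit $b$ and cost $c$, are additive. Coordination games and coexistence games are not.

\subsection{Pair approximation for the evolutionary games}

In the normalization of \cite[Section 1.2]{C18}, the prediction of \cite[SI]{OHLN} for a large random $k$-regular graph, $k\geq3$, is that $p(\xi_t)$ is close to a diffusion with drift and squared noise coefficients
\[
w\,\frac{k-2}{k-1}\,s(y)\,y(1-y)\qquad\text{and}\qquad\frac{2(k-2)}{N(k-1)}\,y(1-y).
\]
Here
\begin{equation}\label{s}
s(y)=\frac bk-c+\frac{(k+1)d}{2k}+d\,\chi\cdot\Big(y-\frac12\Big),
\end{equation}
and the predicted value of $\chi$ is $\chi^{\rm pair}_k=(k+1)(k-2)/k^2$.

For donation games with $w=O(1/N)$, the prediction is confirmed by \cite{C18} together with the meeting time asymptotics in \cite{C21}. General payoffs have been treated in other regimes. Reaction-diffusion limits on $\mathbb Z^n$, $n\ge3$, are proved in \cite{CDP}. Deterministic limits for $1/N\ll w\ll1$ are proved on tori in \cite{CD}, and under mixing conditions in \cite{C22}. In these works the coefficients are coalescence probabilities of two or three random walks. It is noted in \cite{C22} that its results do not recover the explicit pair approximation equations for general payoffs.

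Theorem~\ref{thm:rrg} settles the question. The limit has the predicted form, but $\chi$ is a constant $\chi_k$ defined by three coalescing walks on the $k$-regular tree, and
\begin{equation}\label{delta}
\frac{4(k-2)}{3k^3(k-1)}\ \le\ \chi_k^{\rm pair}-\chi_k\ \le\ \frac4{k^2(k-2)}.
\end{equation}
So the prediction is exact if and only if $d=0$. We do not have a closed form for $\chi_k$.

\subsection{Weak convergence of the game density processes}

Let $M$ be the meeting time of two independent, stationary, rate-one $q$-chains. Along a sequence of voting kernels, our only structural hypothesis is that, for some constants $\gamma_n>0$,
\begin{equation}\label{MF}
\lim_{n\to\infty}\P(M>\gamma_nt)=e^{-t}\qquad\text{for all }t>0.
\end{equation}
The main result, Theorem~\ref{thm:main}, states that $p(\xi_{\gamma_nt})$ then converges to a Wright--Fisher diffusion with a cubic drift, for all payoff matrices and for initial laws with convergent densities. Conversely, convergence in the neutral case forces (\ref{MF}). In comparison with \cite[Theorems 4.6 and 4.7]{C18}, four hypotheses are removed: the special payoffs, the symmetry of $q$, the spatial homogeneity, and the comparability of $\pi$ with the uniform distribution.

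The theorem also adds to the theory of voter models. The necessary and sufficient condition for Wright--Fisher convergence in \cite{CCC} involves four coalescing chains, and the sufficient conditions in \cite{CCC,CC} are mixing conditions. For reversible kernels, we show that (\ref{MF}) by itself implies all the mixing that is needed (Proposition~\ref{prop:mix}).

In place of the change of measure in \cite{C18}, we use the classical method of perturbed test functions, with correctors built from the voter semigroup. Replacing local averages by polynomials in the density through duality follows the ideas of \cite{CDP,CCC,C22}.

\subsection{The game absorbing probabilities}

Suppose that there is no mutation. The first derivative at $w=0$ of the probability of absorption in the all-$1$ state is well understood \cite{C13,CMN,ALCFMYN,MA}. This derivative gives the rule $b/c>k$ of \cite{OHLN} on large $k$-regular graphs, for selection strengths that are small depending on $N$. The admissible range is shown in \cite[Theorem 6.6]{C18} to be at least of order $1/N$.

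Section~\ref{sec:abs} has two results. For $w=O(\min_x\pi(x))$, Theorem~\ref{thm:abs1} shows that Kimura's diffusion formula \cite{Kim} holds under (\ref{MF}) with a vanishing relative error, uniformly over initial configurations. This covers a single mutant. Theorem~\ref{thm:abs2} gives two-sided bounds by that formula for all $w\le w_0$, where $w_0$ does not depend on $N$. It applies to additive games on all connected regular graphs, and to all games on random regular graphs. The rule $b/c>k$ in the range $0<w\le w_0$ is a consequence.

\paragraph{Organization of the paper.} Section~\ref{sec:gen} collects generator computations. Section~\ref{sec:meet} studies meeting times. The main theorem is stated and proved in Section~\ref{sec:weak}. Section~\ref{sec:tree} computes the coefficients on random regular graphs, and Section~\ref{sec:abs} treats absorbing probabilities. A list of notation follows.

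\section{Generators and duality for the evolutionary games}\label{sec:gen}

We always take $w\le(2+2\max|\Pi|)^{-1}$, so that all fitnesses are at least $1/2$. Constants in this section depend only on $\Pi$. Put $\dxi=1-\xi$ and $\bar u(x,\xi)=\sum_yq(x,y)u(y,\xi)$. The site $x$ copies $y$ at the rate $q^w(x,y,\xi)$ given, for $q(x,y)>0$, by
\begin{equation}\label{qw}
\frac{q^w(x,y,\xi)}{q(x,y)}-1=\frac{w[u(y,\xi)-\bar u(x,\xi)]}{1-w+w\bar u(x,\xi)}=w[u(y,\xi)-\bar u(x,\xi)]\big(1+O(w)\big).
\end{equation}
Hence the flip rates $r^w(x,\xi)=\sum_{y:\xi(y)\ne\xi(x)}q^w(x,y,\xi)$ satisfy $r^w=(1+O(w))r$, where $r=r^0$. Let $\xi^x$ be $\xi$ flipped at $x$, and write
\[
\nabla_xH(\xi)=H(\xi^x)-H(\xi),\qquad[H]=\max_{x,\xi}\frac{|\nabla_xH(\xi)|}{\pi(x)}.
\]
The generator of the game is
\[
\sL^{w,\mu}H(\xi)=\sum_x\big[r^w(x,\xi)+\mu\big(\dxi(x)\big)\big]\nabla_xH(\xi).
\]
We set $\sL=\sL^{0,0}$, $Q_t=e^{t\sL}$, $P_t=e^{t(q-I)}$ and $|\mu|=\mu(0)+\mu(1)$.

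Let $(X_\ell)$ be a stationary discrete-time $q$-chain. Define the symmetric measure $\nu(x,y)=[\pi(x)+\pi(y)]\pi(x)q(x,y)$ and the functions
\begin{gather*}
W_\ell(\xi)=\E[\xi(X_0)\dxi(X_\ell)],\qquad V(\xi)=\E[\dxi(X_0)\xi(X_2)\xi(X_3)],\\
\Gamma(\xi)=\sum_{x,y}\nu(x,y)\xi(x)\dxi(y).
\end{gather*}
Reversibility gives $\sL p=0$, $\sum_x\pi(x)r(x,\cdot)=2W_1$ and $\sum_x\pi(x)^2r(x,\cdot)=\Gamma$.

\begin{lem}\label{lem:gen}
For every function $H$,
\begin{equation}\label{pert}
|\sL^{w,\mu}H-\sL H|\le C[H](wW_1+|\mu|).
\end{equation}
Moreover,
\begin{equation}\label{drift}
\sL^{w,0}p=w\oD+O(w^2W_1),\qquad\text{where }\ \oD=b(W_3-W_1)-cW_2+dV.
\end{equation}
\end{lem}

\begin{proof}
The first bound follows from $|r^w-r|\le Cwr$. Next,
\[
\sL^{w,0}p=\sum_{x,y}\pi(x)[q^w(x,y,\xi)-q(x,y)][\xi(y)-\xi(x)].
\]
By (\ref{qw}), up to $O(w^2W_1)$ this is $w$ times
\[
\langle u,\xi\rangle_\pi-\langle qu,q\xi\rangle_\pi=\langle u,\xi-q^2\xi\rangle_\pi=\E\big[\big(\xi(X_2)-\xi(X_0)\big)\Pi\big(\xi(X_2),\xi(X_3)\big)\big].
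\]
Substituting (\ref{Pi}) gives $\oD$.
\end{proof}

Let $\{B^x;x\in E\}$ be coalescing rate-one $q$-chains with $B^x_0=x$, independent of $(X_\ell)$. Voter model duality \cite[Chapter V]{Lig} states that
\begin{equation}\label{dual}
Q_tH(\xi)=\E\big[H\big((\xi(B^x_t))_{x\in E}\big)\big].
\end{equation}
Write $M_{x,y}$ for the meeting time of $B^x$ and $B^y$. Put $M_\ell=M_{X_0,X_\ell}$, and let $M_*$ be the first time at which two of $B^{X_0},B^{X_2},B^{X_3}$ coincide. Let $\beta_y$ be the product Bernoulli measure with density $y$. Summing over the partitions of the lineages in (\ref{dual}) gives
\begin{equation}\label{bern}
\begin{split}
\beta_y(Q_tW_\ell)&=y(1-y)\P(M_\ell>t),\\
\beta_y(Q_tV)&=y(1-y)\Big[\frac{\P(M_2>t)+\P(M_3>t)-\P(M_1>t)}2+\Big(y-\frac12\Big)\P(M_*>t)\Big].
\end{split}
\end{equation}
For the second formula, let $A$ be the event that at time $t$ the lineages from $X_2$ and $X_3$ coincide and differ from the lineage from $X_0$. Then $\beta_y(Q_tV)=y^2(1-y)\P(M_*>t)+y(1-y)\P(A)$, and the numerator in (\ref{bern}) equals $\P(M_*>t)+2\P(A)$.

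\section{The meeting times}\label{sec:meet}

Let $U,U'$ have law $\pi$, independently of each other and of the chains. Thus $M=M_{U,U'}$. Write $\Phi(t)=\P(M\le t)$ and $h_t(x,y)=\P(M_{x,y}>t)$. The identity in $2^\circ$) below is a pointwise form of the Kac-type relation between meeting times used in \cite[Section 3]{CCC}.

\begin{lem}\label{lem:meet}
For all $t>0$ and $x\in E$, the following hold.
\begin{enumerate}
\item[$1^\circ$)] $\P(M_{x,U}\le t)\le\Phi(t)^{1/2}$.
\item[$2^\circ$)] We have
\[
\sum_{x',y'}\nu(x',y')\P(B^{x'}_t=x,\ M_{x',y'}>t)=\pi(x)\,\partial_t\P(M_{x,U}\le t),
\]
and the function $x\mapsto\partial_t\P(M_{x,U}\le t)$ has $L^2(\pi)$-norm at most $1/t$.
\item[$3^\circ$)] ${\rm Var}\,h_t(U,U')=\P(M>2t)-\P(M>t)^2$.
\end{enumerate}
\end{lem}

\begin{proof}
$1^\circ$) Partition $E$ into the level sets $A$ of $y\mapsto B^y_t$. The left side is the expected $\pi$-mass of the block containing $x$. This mass is at most $(\sum_A\pi(A)^2)^{1/2}$, and $\E\sum_A\pi(A)^2=\Phi(t)$. Apply Jensen's inequality.

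$2^\circ$) Let $K_t$ be the semigroup of two independent chains killed when they meet. It is a self-adjoint contraction semigroup on $L^2(\pi\otimes\pi)$ over the off-diagonal pairs, and $h_t=K_t1$. The killing rate is $\lambda(x,y)=q(x,y)+q(y,x)$, so $-\partial_th_t=K_t\lambda$. Also $\nu=(\pi\otimes\pi)\lambda$. By self-adjointness, $\nu K_t=(\pi\otimes\pi)K_t\lambda$. Summing over the second coordinate proves the identity. The spectral theorem gives $\|\partial_th_t\|_2\le\sup_{a\ge0}ae^{-at}\le1/t$, which implies the bound.

$3^\circ$) We have $\|h_t\|_2^2=\langle1,K_{2t}1\rangle=\P(M>2t)$.
\end{proof}

Summing the identity in $2^\circ$) over $x$ shows that
\begin{equation}\label{Phi}
\Phi'(t)=\sum_{x,y}\nu(x,y)h_t(x,y)\ \text{ is nonincreasing},\qquad\Phi(t)\le(1+2t)\sum_x\pi(x)^2.
\end{equation}
From now on, the index $n$ of a sequence of kernels is usually suppressed. We write $\pi_{\min}$ and $\pi_{\max}$ for the extreme values of $\pi$.

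\begin{prop}\label{prop:mix}
Assume (\ref{MF}). Then $\pi_{\max}\to0$, $\gamma\to\infty$, and $\gamma\Phi'(\gamma t)\to e^{-t}$ for all $t>0$. Moreover, for every $\delta>0$,
\begin{equation}\label{WM}
\lim_{n\to\infty}\max_\xi\|P_{\delta\gamma}\xi-p(\xi)\|_{L^2(\pi)}=0.
\end{equation}
\end{prop}

\begin{proof}
We have $\sum_x\pi(x)^2=\Phi(0)\to0$, and then $\gamma\to\infty$ by (\ref{Phi}). The densities $\gamma\Phi'(\gamma t)$ are monotone and their integrals over intervals converge to those of $e^{-t}$. So they converge pointwise.

To prove (\ref{WM}), fix $0<t\le\delta/2$ and put $v=P_{\delta\gamma}\xi$. Let $B,B',B''$ be independent stationary chains. Let $M'$ and $M''$ be the first meeting times of $B$ with $B'$ and with $B''$. We estimate
\[
I=\E\big[|v(B_0)-v(B'_0)|;\,M'\le\gamma t\big]
\]
from both sides.

The process $(P_{\delta\gamma-s}\xi)(B_s)$, $0\le s\le\gamma t$, is a martingale started at $v(B_0)$. Let $\Delta$ be its maximal distance from $v(B_0)$. Doob's inequality and the spectral theorem give
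\[
\E\Delta^2\le4\big(\|P_{(\delta-t)\gamma}\xi\|_2^2-\|P_{\delta\gamma}\xi\|_2^2\big)\le4\sup_{a\ge0}2at\,e^{-2a(\delta-t)}\le4t/\delta.
\]
On $\{M'\le\gamma t\}$, the martingales along $B$ and $B'$ agree at time $M'$. By symmetry, $I\le2\E[\Delta\zeta]$, where $\zeta=\P(M'\le\gamma t\mid B)$.

Now $\E\zeta^2\le2\P(M'\le M''\le\gamma t)$. At time $M'$, the chain $B''$ has law $\pi$ and is independent of $(B,B')$. The strong Markov property and Lemma~\ref{lem:meet} $1^\circ$) therefore give $\E\zeta^2\le2\Phi(\gamma t)^{3/2}$. Hence
\[
I\le6(t/\delta)^{1/2}\Phi(\gamma t)^{3/4}.
\]
On the other hand, since $0\le v\le1$,
\[
I\ge\E\big[\big(v(U)-v(U')\big)^2\big(1-h_{\gamma t}(U,U')\big)\big]\ge2\Phi(\gamma t)\|v-p(\xi)\|_2^2-\big({\rm Var}\,h_{\gamma t}(U,U')\big)^{1/2}.
\]
The variance tends to zero by Lemma~\ref{lem:meet} $3^\circ$). Consequently
\[
\limsup_n\max_\xi\|v-p(\xi)\|_2^2\le3(t/\delta)^{1/2}(1-e^{-t})^{-1/4}.
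\]
Let $t\downarrow0$.
\end{proof}

\section{Weak convergence of the game density processes}\label{sec:weak}

\subsection{Main theorem}

Fix any payoff matrix $\Pi$. Consider a sequence of voting kernels with selection strengths $w_n$ and mutation rates $\mu_n$.

\begin{ass}[Exponential meeting times]\label{ass:MF}
Condition (\ref{MF}) holds.
\end{ass}

\begin{ass}[Weak selection and mutation]\label{ass:w}
We have $w_n=O(\pi_{\min}+1/\gamma_n)$ and $\gamma_n\mu_n\to\mu\in[0,\infty)^2$.
\end{ass}

Put $Y^{(n)}_t=p(\xi_{\gamma_nt})$ and
\[
a^{(n)}_\ell=e\,w_n\gamma_n\P(M_\ell>\gamma_n)\quad(\ell=1,2,3),\qquad a^{(n)}_*=e^3w_n\gamma_n\P(M_*>\gamma_n).
\]
Let $D^w$ be the Radon--Nikodym derivative process of the game with respect to the voter model with the same mutation rates. Its definition from \cite[Section 2]{C18} is recalled in the proof.

\begin{thm}[Main theorem]\label{thm:main}
Under Assumptions~\ref{ass:MF} and~\ref{ass:w}, the four sequences $a^{(n)}_\ell,a^{(n)}_*$ are bounded. Pass to a subsequence along which they converge to $a_\ell,a_*$, and set
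\begin{equation}\label{G}
G(y)=y(1-y)\Big[\Big(b+\frac d2\Big)(a_3-a_1)-\Big(c-\frac d2\Big)a_2+d\,a_*\Big(y-\frac12\Big)\Big].
\end{equation}
Take any initial laws for which $Y^{(n)}_0$ converges in distribution.
\begin{enumerate}
\item[$1^\circ$)] Under the laws of the games, $Y^{(n)}$ converges in distribution, in the Skorokhod topology, to the solution of
\begin{equation}\label{SDE}
dY_t=\big[G(Y_t)+\mu(1)(1-Y_t)-\mu(0)Y_t\big]dt+\sqrt{Y_t(1-Y_t)}\,d\mathsf W_t,
\end{equation}
where $\mathsf W$ is a standard Brownian motion.
\item[$2^\circ$)] If $w_n=O(\pi_{\min})$, then $a_\ell=\lim w_n\E M_\ell$ and $a_*=3\lim w_n\E M_*$.
\item[$3^\circ$)] If $w_n=O(\pi_{\min})$, then along a further subsequence, under the laws of the voter models, $(Y^{(n)},D^{w_n}_{\gamma_n\cdot})$ converges in distribution to $(Y,e^{Z-\langle Z\rangle/2})$. Here $Y$ solves (\ref{SDE}) with $G$ omitted, and $Z$ is a continuous martingale with $d\langle Z,Y\rangle_t=G(Y_t)dt$ and $d\langle Z\rangle_t=K(Y_t)dt$ for a polynomial $K$.
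\end{enumerate}
Conversely, Assumption~\ref{ass:MF} holds whenever, for $w_n=\mu_n=0$ and initial laws $\beta_{1/2}$, the processes $Y^{(n)}$ converge to the driftless Wright--Fisher diffusion started at $1/2$.
\end{thm}

\begin{rmk}\label{rmk:ass}
(1) For a reversible chain with spectral gap $\gap$ and the hitting time $\tau$ of any set, \cite[Proposition 3.23]{AF} states that
\[
\sup_t\big|\P_\pi(\tau>t)-e^{-t/\E_\pi\tau}\big|\le1/(\gap\,\E_\pi\tau).
\]
Apply this to the pair of chains and the diagonal. It follows that Assumption~\ref{ass:MF} holds with $\gamma_n=\E M$ as soon as $\gap_n\E M\to\infty$.

(2) Convergence of the voter densities is a hypothesis in \cite[Assumption 4.2]{C18}. It is required there for Bernoulli initial laws if $\gamma_n/N_n$ is unbounded, and only for the given initial laws otherwise. By the converse above, the Bernoulli version implies Assumption~\ref{ass:MF}, and so does each sufficient condition in \cite[Theorem 4.3]{C18}.

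(3) Suppose that $\pi$ is comparable to the uniform distribution, as in \cite{C18}. By (\ref{Phi}), the condition on $w_n$ then reads $w_n=O(1/N_n)$, and $a_1^{(n)}$ is of exact order $N_nw_n$. So the theorem covers the whole range in which the coefficients are bounded. We do not claim this for strongly non-uniform $\pi$.
\end{rmk}

\subsection{Example: games on large random regular graphs}

For $k\ge3$ and $\gap>0$, let $\cG(k,\gap,R)$ be the class of connected $k$-regular graphs with at least $R$ vertices such that $q$ has spectral gap at least $\gap$ and each ball of radius $R$ contains at most one cycle. There is $\gap_k>0$ such that, for every $R$, a uniform random $k$-regular graph on $N$ vertices belongs to $\cG(k,\gap_k,R)$ with probability tending to one as $N\to\infty$. See \cite{Fr} for the gap and \cite[Lemma 2.1]{LS} for the cycles.

On the infinite $k$-regular tree, start $(X_\ell)$ at a fixed vertex and define
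\[
\kappa_\ell=\P(M_\ell=\infty),\qquad\kappa_*=\P(M_*=\infty),\qquad\chi_k=\kappa_*/\kappa_1.
\]
From now on, $s$ is the function (\ref{s}) with $\chi=\chi_k$.

\begin{thm}\label{thm:rrg}
Take graphs in $\cG(k,\gap,R_n)$ with $R_n\to\infty$. Let $\gamma_n=N_n(k-1)/[2(k-2)]$, and suppose that $N_nw_n\to w_\infty<\infty$ and $\gamma_n\mu_n\to\mu$. Then Theorem~\ref{thm:main} applies along the whole sequence, with
\[
G(y)=\frac{w_\infty}2\,s(y)\,y(1-y).
\]
The constant $\chi_k$ satisfies (\ref{delta}). In particular, for $w_\infty>0$, the limit agrees with the pair approximation if and only if $d=0$.
\end{thm}

The proof is in Section~\ref{sec:tree}.

\subsection{Proof of the main theorem: local functions}

Assumptions~\ref{ass:MF} and~\ref{ass:w} are in force. Note that $w\to0$. Constants $C$ do not depend on $n$, on configurations, or on the time parameters $s,t,T,\vep$. Define
\begin{gather*}
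\onu(x,y)=\nu(x,y)+\gamma^{-1}\pi(x)q(x,y),\qquad\Lambda=\Gamma+\gamma^{-1}W_1,\\
m_t(x)=\sum_{x',y'}\onu(x',y')\P(B^{x'}_t=x,\ M_{x',y'}>t).
\end{gather*}
Assumption~\ref{ass:w} gives $w\pi(x)q(x,y)\le C\onu(x,y)$ and $wW_1\le C\Lambda$. By stationarity, the second term of $\onu$ contributes at most $\pi(x)/\gamma$ to $m_t(x)$. So Lemma~\ref{lem:meet} shows that, for each $\vep\in(0,1]$ and all large $n$,
\begin{equation}\label{kato}
\int_0^{\vep\gamma}m_t(x)\,dt\le\pi(x)\big(\vep+\Phi(\vep\gamma)^{1/2}\big)\le2\sqrt\vep\,\pi(x)\qquad\text{for all }x.
\end{equation}
It also shows that
\begin{equation}\label{L2}
\gamma\|m_{\gamma t}/\pi\|_{L^2(\pi)}\le1+1/t\qquad\text{for all }t>0.
\end{equation}

\begin{defi}
A sequence of functions $g=g_n$ is {\bf local} if
\[
g(\xi)=\sum_{z\in E^j}\theta(z)\,h\big(\xi(z_1),\dots,\xi(z_j)\big),
\]
where $j$ and $h:\{0,1\}^j\to\mathbb R$ are fixed, $h(0,\dots,0)=h(1,\dots,1)=0$, and $\theta=\theta_n$ is a nonnegative measure with the following property. For each edge $\{i,i'\}$ of some fixed tree on $\{1,\dots,j\}$, the image of $\theta$ under $z\mapsto(z_i,z_{i'})$ is at most $C\onu$.
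\end{defi}

The functions $\Gamma$ and $\Lambda$ are local. So are $wW_\ell$, $wV$ and $w\oD$, with $\theta$ equal to $w$ times the law of $(X_0,\dots,X_3)$.

For a local $g$, write $\cB_t=\{B^{z_1}_t,\dots,B^{z_j}_t\}$. Let $\P_\theta$ and $\E_\theta$ denote integration over the chains and over $z$ with respect to $\theta$. If $x\in\cB_t$ and $|\cB_t|\ge2$, then along some edge of the tree exactly one of the two lineages is at $x$. Since $\onu$ is symmetric,
\begin{equation}\label{occ}
\P_\theta(x\in\cB_t,\ |\cB_t|\ge2)\le Cm_t(x).
\end{equation}
The event $|\cB_t|=1$ contributes nothing to $Q_tg$ in (\ref{dual}). Hence
\begin{equation}\label{Qg}
|\nabla_xQ_tg|\le Cm_t(x),\qquad|\gamma Q_{\gamma t}g|\le C(1+1/t).
\end{equation}
For the same reasons, the nonincreasing functions
\[
\mathcal N_n(t)=\gamma\,\E_\theta\big[|\cB_{\gamma t}|-1\big]
\]
are bounded by $C(1+1/t)$. So are the functions
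\[
G_{n,t}(y)=\gamma\,\beta_y(Q_{\gamma t}g),\qquad y\in[0,1],
\]
which are polynomials of degree at most $j$.

\begin{lem}\label{lem:close}
Let $g$ be local. Suppose that $\mathcal N_n\to\mathcal N$ pointwise and that $\mathcal N$ is continuous at $t>0$. Then
\[
\max_\xi\big|\gamma Q_{\gamma t}g(\xi)-G_{n,t}\big(p(\xi)\big)\big|\to0.
\]
\end{lem}

\begin{proof}
Both terms are $\gamma$ times the $\P_\theta$-integral of $h$ evaluated at types assigned to the lineages. In the first term the types are $\xi(B^{z_i}_{\gamma t})$. In the second, the distinct lineages at time $\gamma t$ receive independent Bernoulli$(p(\xi))$ types.

Fix $0<s<t$ and suppress all coalescences during $(\gamma s,\gamma t]$, letting the lineages move independently instead. The $\P_\theta$-measure of the event that such a coalescence occurs is at most $[\mathcal N_n(s)-\mathcal N_n(t)]/\gamma$. So each term changes by at most $C[\mathcal N_n(s)-\mathcal N_n(t)]$.

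After this change, condition on the chains up to time $\gamma s$. In both terms the lineages at the points $x\in\cB_{\gamma s}$ receive independent Bernoulli types. Their parameters are $v(x)$ in the first term, where $v=P_{\gamma(t-s)}\xi$, and $p(\xi)$ in the second. Both terms vanish if $|\cB_{\gamma s}|=1$. By (\ref{occ}) and (\ref{L2}), their difference is at most
\[
C\gamma\sum_xm_{\gamma s}(x)|v(x)-p(\xi)|\le C(1+1/s)\|v-p(\xi)\|_{L^2(\pi)}.
\]
This tends to zero uniformly in $\xi$ by Proposition~\ref{prop:mix}. Finally, let $s\uparrow t$.
\end{proof}

Let $(\sT_t)$ be the semigroup generated by $\frac12y(1-y)\partial_y^2$. On polynomials of degree at most $j$ it is a matrix exponential, so there it is defined for all real $t$. The polynomials $y(1-y)$ and $y(1-y)(y-\frac12)$ are eigenfunctions of $\sT_t$, with eigenvalues $e^{-t}$ and $e^{-3t}$. For a local $g$ and a polynomial $F$, we write $g\rightsquigarrow F$ if
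\begin{equation}\label{arrow}
\max_\xi\big|\gamma Q_{\gamma t}g(\xi)-\sT_tF\big(p(\xi)\big)\big|\to0\qquad\text{for every }t>0.
\end{equation}
For $g=\Gamma$ we have $\mathcal N_n(t)=\gamma\Phi'(\gamma t)\to e^{-t}$ and $G_{n,t}(y)=\mathcal N_n(t)y(1-y)$. Lemma~\ref{lem:close} thus gives
\begin{equation}\label{Gam}
\Gamma\rightsquigarrow y(1-y).
\end{equation}

\begin{lem}\label{lem:replace}
Consider games with any parameters satisfying Assumption~\ref{ass:w} and any initial laws. For all $T>0$ and all large $n$,
\begin{equation}\label{apriori}
\E\int_0^T\gamma\Lambda(\xi_{\gamma s})\,ds\le C(1+T).
\end{equation}
If $g\rightsquigarrow F$, then
\[
\E\sup_{t\le T}\Big|\int_0^t\big[\gamma g(\xi_{\gamma s})-F(Y^{(n)}_s)\big]ds\Big|\to0.
\]
\end{lem}

\begin{proof}
For a local $g$ and $\vep\in(0,1]$, define the corrector $\varphi=\int_0^{\vep\gamma}Q_tg\,dt$. It vanishes on constant configurations, and $\sL\varphi=Q_{\vep\gamma}g-g$. By (\ref{kato}) and (\ref{Qg}), $|\varphi|\le[\varphi]\le C\sqrt\vep$ for large $n$. So (\ref{pert}) gives
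\[
\gamma\sL^{w,\mu_n}\varphi=\gamma Q_{\vep\gamma}g-\gamma g+O\big(\sqrt\vep\,(\gamma\Lambda+1)\big).
\]
By Dynkin's formula,
\begin{equation}\label{dynkin}
\int_0^t\gamma(g-Q_{\vep\gamma}g)(\xi_{\gamma s})\,ds=\mathcal M_t+O\Big(\sqrt\vep\,\Big[1+t+\int_0^t\gamma\Lambda(\xi_{\gamma s})\,ds\Big]\Big),
\end{equation}
where $\mathcal M$ is a martingale started at zero. Its predictable quadratic variation grows at a rate at most $C[\varphi]^2\gamma(\Gamma+|\mu_n|)\le C\vep(\gamma\Lambda+1)$.

First take $g=\Lambda$, and fix $\vep$ so small that the coefficient of the integral in the error term is at most $1/2$. Taking expectations and using (\ref{Qg}) proves (\ref{apriori}).

Now let $g\rightsquigarrow F$. By (\ref{dynkin}), (\ref{apriori}) and Doob's inequality, the upper limit of the expectation in the lemma is at most
\[
C\sqrt\vep\,(1+T)+T\max_{[0,1]}|\sT_\vep F-F|.
\]
Let $\vep\downarrow0$.
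\end{proof}

\subsection{Proof of the main theorem: identification of limits}

\begin{lem}\label{lem:conv}
If $w\oD\rightsquigarrow F$, then the conclusion of Theorem~\ref{thm:main} $1^\circ$) holds with $F$ in place of $G$.
\end{lem}

\begin{proof}
By (\ref{drift}), the drift of $Y^{(n)}$ is
\[
\gamma w\oD+O(w\gamma\Lambda)+\gamma\mu_n(1)(1-p)-\gamma\mu_n(0)p.
\]
The predictable quadratic variation of its martingale part grows at the rate
\[
(1+O(w))\gamma\Gamma+O(\pi_{\max}).
\]
By Lemma~\ref{lem:replace} and (\ref{Gam}), the time integrals of these two quantities differ from
\[
\int_0^t\big[F(Y^{(n)}_s)+\mu(1)(1-Y^{(n)}_s)-\mu(0)Y^{(n)}_s\big]ds\quad\text{and}\quad\int_0^tY^{(n)}_s(1-Y^{(n)}_s)\,ds
\]
by terms that tend to zero in probability, locally uniformly in $t$. The jumps of $Y^{(n)}$ are at most $\pi_{\max}\to0$. The limiting martingale problem, with coefficients extended by constants outside $[0,1]$, is well posed by the Yamada--Watanabe theorem. These are the hypotheses of the diffusion approximation theorem \cite[Theorem 7.4.1]{EK}.
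\end{proof}

We can apply Lemma~\ref{lem:conv} with $w=\mu_n=0$ and $F=0$, to any deterministic initial configurations with convergent densities. By compactness of $[0,1]$, this gives
\begin{equation}\label{neutral}
\max_\xi\big|Q_{\gamma t}(f\circ p)(\xi)-\sT_tf\big(p(\xi)\big)\big|\to0
\end{equation}
for every polynomial $f$ and every $t>0$.

\begin{prop}\label{prop:local}
Let $g$ be local. Every subsequence has a further subsequence along which $g\rightsquigarrow F$ for some polynomial $F$. Along it, $G_{n,t}\to\sT_tF$ for all $t>0$.
\end{prop}

\begin{proof}
By Helly's theorem, we may assume that $\mathcal N_n\to\mathcal N$ pointwise. Choose continuity points $t_i\downarrow0$ of $\mathcal N$. By a diagonal argument, we may also assume that $G_{n,t_i}$ converges to a polynomial $F_i$ for every $i$.

For $t>t_i$, write $Q_{\gamma t}=Q_{\gamma(t-t_i)}Q_{\gamma t_i}$. Lemma~\ref{lem:close} and (\ref{neutral}) give
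\[
\max_\xi\big|\gamma Q_{\gamma t}g(\xi)-\sT_{t-t_i}F_i\big(p(\xi)\big)\big|\to0.
\]
The range of $p$ is $\pi_{\max}$-dense in $[0,1]$, so the polynomial $\sT_{t-t_i}F_i$ is the same for all $i$ with $t_i<t$. Thus $F=\sT_{-t_i}F_i$ does not depend on $i$, and (\ref{arrow}) holds.

For the last assertion, integrate (\ref{arrow}) against $\beta_y$, under which $p\to y$ in probability.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The sequences $a^{(n)}_\ell$ are bounded by (\ref{bern}) and (\ref{Qg}). So is $a_*^{(n)}$, since $M_*\le M_2$.

$1^\circ$) Apply Proposition~\ref{prop:local} to $wW_\ell$ and $wV$. The limit of $G_{n,1}$ is given by (\ref{bern}), and it determines $F$ because $\sT_1$ is invertible. The limit is the same along all further subsequences. Using the two eigenfunctions of $\sT_1$, we obtain
\begin{equation}\label{WV}
wW_\ell\rightsquigarrow a_\ell\,y(1-y),\qquad wV\rightsquigarrow y(1-y)\Big[\frac{a_2+a_3-a_1}2+a_*\Big(y-\frac12\Big)\Big].
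\end{equation}
Hence $w\oD\rightsquigarrow G$, and Lemma~\ref{lem:conv} applies.

$2^\circ$) By (\ref{WV}), (\ref{bern}) and Proposition~\ref{prop:local}, for all $t>0$,
\[
w\gamma\P(M_\ell>\gamma t)\to a_\ell e^{-t},\qquad w\gamma\P(M_*>\gamma t)\to a_*e^{-3t}.
\]
We have $\P(M_\ell>t)\le\ell\,\P(M_1>t)$, $M_*\le M_2$, and now $w\pi(x)q(x,y)\le C\nu(x,y)$. So these functions are bounded by $C\gamma\Phi'(\gamma t)$. By Scheff\'e's lemma, $\gamma\Phi'(\gamma t)\to e^{-t}$ in $L^1(0,\infty)$. We may therefore integrate the limits over $t$.

$3^\circ$) Construct the voter model so that $x$ copies $y$ at the jumps of a Poisson process $\mathcal P^{x,y}$ of rate $q(x,y)$. Then $D^w$ is the stochastic exponential of the martingale
\[
Z^w_t=\sum_{x,y:\,q(x,y)>0}\int_0^t\Big(\frac{q^w(x,y,\xi_{s-})}{q(x,y)}-1\Big)\big(d\mathcal P^{x,y}_s-q(x,y)\,ds\big),
\]
whose jumps are $O(w)$. The predictable covariation of $Z^w$ with the martingale part of $p(\xi_t)$ has rate $\sL^{w,0}p$. By (\ref{qw}), the rate of $\langle Z^w\rangle$ is $(1+O(w))g$, where
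\[
g(\xi)=w^2\sum_{x,y}q(x,y)[u(y,\xi)-\bar u(x,\xi)]^2.
\]
Expanding $u$ and $\bar u$ in both factors of the square expresses $g$ through a tree-indexed $q$-chain with eight vertices. Its root $x$ has weight $w^2\le Cw\pi(x)$. So $g$ is local, and $g\rightsquigarrow K$ for a polynomial $K$ along a further subsequence.

By Lemma~\ref{lem:replace}, applied to the voter models, the two time-changed brackets are asymptotic to $\int_0^tG(Y^{(n)}_s)ds$ and $\int_0^tK(Y^{(n)}_s)ds$. Since the jumps tend to zero uniformly, the pair $(Y^{(n)},Z^w_{\gamma\cdot})$ is $C$-tight \cite[Theorem VI.4.13]{JS}, and the optional and predictable brackets differ by terms that vanish in probability. A limit of martingales with uniformly bounded jumps is a local martingale, and the optional brackets converge jointly with the processes \cite[Proposition IX.1.17 and Corollary VI.6.30]{JS}. Thus every limit $(Y,Z)$ has the stated brackets, and $Z$ is a martingale because $K$ is bounded on $[0,1]$. It remains to note that
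\[
\log D^w_t=Z^w_t-\Big(\frac12+O(w)\Big)\sum_{s\le t}(\Delta Z^w_s)^2.
\]

Finally we prove the converse. Under $\beta_{1/2}$, duality gives $\E[Y^{(n)}_t(1-Y^{(n)}_t)]=\frac14\P(M>\gamma t)$. The same moment of the driftless diffusion started at $1/2$ is $\frac14e^{-t}$.
\end{proof}

\section{Coalescing walks on trees and tree-like graphs}\label{sec:tree}

\begin{lem}\label{lem:tree}
For $k\ge3$, we have $\kappa_1=\kappa_2=(k-2)/(k-1)$ and $\kappa_3=(1+1/k)\kappa_1$. Moreover, (\ref{delta}) holds.
\end{lem}

\begin{proof}
Put $\alpha=1/(k-1)$. The distance between two independent walks on the tree is a biased walk, so two walks at distance $\ell$ meet with probability $\alpha^\ell$. Averaging over the distance from $X_0$ to $X_\ell$ gives $\kappa_1=\kappa_2=1-\alpha$ and $\kappa_3=1-2\alpha/k$, as claimed.

For a triple $z$ of vertices, let $|z|$ be the number of edges of the smallest subtree containing it. Let $f(z)$ be the probability that the three walks from $z$ all coalesce. If $z$ has a repeated entry, then $f(z)=\alpha^{|z|}$. With $\mathbf X=(X_0,X_2,X_3)$, inclusion-exclusion gives
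\begin{equation}\label{ie}
\kappa_*=\kappa_1+\kappa_2+\kappa_3-2+2\E f(\mathbf X).
\end{equation}
With probability $1/k$, we have $X_0=X_2$ and $|\mathbf X|=1$. Otherwise $\mathbf X$ consists of three distinct points on a path. In that case $|\mathbf X|=2$ or $3$, and these two events have probabilities $(k-1)/k^2$ and $(k-1)^2/k^2$. Hence
\[
\E[\alpha^{|\mathbf X|};X_0\ne X_2]=\frac{2\alpha}{k^2},\qquad\E\alpha^{|\mathbf X|}=\frac{(k+2)\alpha}{k^2}.
\]
If $f(\mathbf X)$ is replaced by $\alpha^{|\mathbf X|}$, the right side of (\ref{ie}) becomes $\alpha(k-3+4/k^2)=\kappa_1\chi_k^{\rm pair}$. Therefore
\begin{equation}\label{defect}
\chi^{\rm pair}_k-\chi_k=\frac2{\kappa_1}\E\big[\alpha^{|\mathbf X|}-f(\mathbf X);\,X_0\ne X_2\big].
\end{equation}
The upper bound in (\ref{delta}) follows from $f\ge0$.

For the lower bound, apply the generator of three independent walks to $\alpha^{|z|}$ at a triple of distinct points. A walk at a leaf of the spanning subtree decreases $|z|$ by one at rate $1/k$ and increases it by one at rate $(k-1)/k$. Its contribution is zero. A walk that is not at a leaf lies on the path between the other two. It increases $|z|$ by one at rate $(k-2)/k$, and its other moves leave $|z|$ unchanged. Its contribution is $-\alpha^{|z|}(k-2)\kappa_1/k$.

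So $\alpha^{|\cdot|}$, stopped at the first meeting, is a bounded supermartingale, and it equals $f$ at that meeting. Thus $f(z)$ is at most the mean of $\alpha^{|\cdot|}$ after the first jump. The total jump rate is $3$, so for three distinct points on a path,
\[
f(z)\le\alpha^{|z|}\Big(1-\frac{(k-2)\kappa_1}{3k}\Big).
\]
Substituting this in (\ref{defect}) gives the lower bound.
\end{proof}

Now fix $h:\{0,1\}^4\to\mathbb R$ vanishing at the two constant points, and let $g(\xi)=\E h(\xi(X_0),\dots,\xi(X_3))$. On the tree, give independent Bernoulli$(y)$ types to the blocks of the final partition of $B^{X_0},\dots,B^{X_3}$, and let $\bar g(y)$ be the resulting mean of $h$. The computation in (\ref{bern}) and Lemma~\ref{lem:tree} show that
\begin{equation}\label{bar}
\begin{split}
g=W_\ell:&\qquad\bar g(y)=\kappa_\ell\,y(1-y),\\
g=V:&\qquad\bar g(y)=y(1-y)\big[\tfrac12\kappa_3+\kappa_*(y-\tfrac12)\big],\\
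g=\oD:&\qquad\bar g(y)=\kappa_1s(y)\,y(1-y).
\end{split}
\end{equation}
The error in the next lemma is proportional to $p(1-p)$. This is what allows us to treat a single mutant in Section~\ref{sec:abs}.

\begin{lem}\label{lem:unif}
Given $k,\gap,h$ and $\eta>0$, there are $T$ and $R$ such that, on every graph in $\cG(k,\gap,R)$ and for all configurations,
\[
|Q_Tg-\bar g(p)|\le\eta\,p(1-p).
\]
\end{lem}

\begin{proof}
By exchanging the types, we may assume $p=p(\xi)\le1/2$. The function $h$ is a linear combination of nonconstant monomials. So it suffices to prove, for each nonempty $I\subset\{0,1,2,3\}$, that
\begin{equation}\label{mono}
\E\prod_{i\in I}\xi(B^{X_i}_T)=\E\,p^{n_I}+O(\eta p).
\end{equation}
Here $n_I$ is the final number of lineages on the tree among those indexed by $I$, and the constant in $O(\cdot)$ is absolute. We choose a time $t_1$, a radius $r$, the time $T>t_1$, and $R$, each large depending on the earlier ones. We use the spectral bound
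\[
P_t(x,y)\le\omega(t):=1/N+e^{-\gap t}.
\]

Run conditionally independent walks $\widetilde B^i$ from $X_i$, $i\in I$. Whenever two surviving walks meet, mark the one with the larger index as dead, but let it keep moving. Let $J_t$ be the set of survivors. The walk $\widetilde B=\widetilde B^{\min I}$ always survives, and the left side of (\ref{mono}) equals $\E\prod_{i\in J_T}\xi(\widetilde B^i_T)$.

\medskip\noindent\emph{Step 1. Late meetings.} Replacing $J_T$ by $J_{t_1}$ changes the product by at most $\xi(\widetilde B_T)$, and only if two of the walks meet during $[t_1,T]$. Fix a pair $i<j$, and condition on $(X_\ell)$ and on all walks except $\widetilde B^j$. Such a meeting occurs at time $t_1$, at a jump of $\widetilde B^i$, or at a jump of $\widetilde B^j$. Since $q$ is doubly stochastic, its conditional probability is at most
\[
\omega(t_1)+\sum_{\text{jump times }t\in(t_1,T]\text{ of }\widetilde B^i}\omega(t)+\int_{t_1}^T\omega(t)\,dt.
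\]
The position $\widetilde B_T$ is uniform and independent of these jump times. Summing over at most six pairs, the total error is at most
\[
6p\Big(\omega(t_1)+2\int_{t_1}^T\omega(t)\,dt\Big).
\]
This is $O(\eta p)$ if $t_1$ is large and $N\ge R$ is large depending on $T$.

\medskip\noindent\emph{Step 2. Mixing.} Put $v=P_{T-t_1}\xi$. After Step 1, we are left with $\E\prod_{i\in J_{t_1}}v(\widetilde B^i_{t_1})$. Each $\widetilde B^i_{t_1}$ is uniform, $\|v\|_2\le\sqrt p$, and $\|v-p\|_2\le e^{-\gap(T-t_1)}\sqrt p$. By the Cauchy--Schwarz inequality, replacing every factor other than $v(\widetilde B_{t_1})$ by $p$ costs at most $3e^{-\gap(T-t_1)}p$. This is $O(\eta p)$ for large $T$. The result of the replacement is
\begin{equation}\label{psi}
\sum_x\pi(x)v(x)\psi(x),\qquad\text{where }\ \psi(x)=\E\big[p^{|J_{t_1}|-1}\,\big|\,\widetilde B_{t_1}=x\big].
\end{equation}

\medskip\noindent\emph{Step 3. Local geometry.} Let $A$ be the set of vertices whose ball of radius $r$ contains a cycle. For any $x$, all vertices of $A$ within distance $R-r$ of $x$ are within distance $r$ of a fixed vertex on the unique cycle in the $R$-ball around $x$. So there are at most $k^{r+1}$ of them. It follows that
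\[
\max_xP_{T-t_1}(x,A)\le k^{r+1}\omega(T-t_1)+\P\big({\rm Poisson}(T-t_1)>R-r\big)\le\eta
\]
for large $T$ and then large $R$. Consequently $\pi(A)\le\eta$ and $\sum_{x\in A}\pi(x)v(x)\le\eta p$.

Given $\widetilde B_{t_1}=x$, reversibility lets us generate first $\widetilde B$ backwards from $x$, then the points $X_i$, and then the other walks up to time $t_1$. The number of steps used is stochastically at most $3+{\rm Poisson}(4t_1)$. Choose $r$ so that this is less than $r$ with probability at least $1-\eta$. Then $\psi$ is within $\eta$ of a constant on the complement of $A$.

The $\pi$-average of $\psi$ is $\E p^{|J_{t_1}|-1}$. Generating the walks forwards from $X_0$ shows that this is within $2\eta$ of the same quantity on the tree. For large $t_1$, the latter is within $\eta$ of $\E p^{n_I-1}$, uniformly in $p$. Hence $\psi=\E p^{n_I-1}+O(\eta)$ off $A$. Since $\sum_x\pi(x)v(x)=p$, the sum in (\ref{psi}) is $\E p^{n_I}+O(\eta p)$. This proves (\ref{mono}).
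\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rrg}]
Put $\gamma'=\E M$. By (\ref{Phi}), $\gamma'\to\infty$. By Remark~\ref{rmk:ass} (1), (\ref{MF}) holds with $\gamma'$, and hence also with $\gamma'-T$ for each fixed $T$.

Write $Q_{\gamma'}=Q_{\gamma'-T}Q_T$. Lemma~\ref{lem:unif} and (\ref{neutral}) show that $Q_{\gamma'}g-\sT_1\bar g(p)\to0$ uniformly. Integrating against $\beta_y$ and using (\ref{bern}) and (\ref{bar}), we get
\[
\P(M_\ell>\gamma')\to e^{-1}\kappa_\ell,\qquad\P(M_*>\gamma')\to e^{-3}\kappa_*.
\]
On a regular graph, $\gamma'\Phi'(\gamma')=(2\gamma'/N)\P(M_1>\gamma')$, and this tends to $e^{-1}$ by Proposition~\ref{prop:mix}. So $\gamma'\sim N/(2\kappa_1)=\gamma$, as found in \cite{C21} for random regular graphs. Thus (\ref{MF}) holds with $\gamma$, and the last display holds with $\gamma$ by the same argument. We conclude that $a_\ell=w_\infty\kappa_\ell/(2\kappa_1)$ and $a_*=w_\infty\chi_k/2$. Now use (\ref{G}) and Lemma~\ref{lem:tree}.
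\end{proof}

\section{The game absorbing probabilities}\label{sec:abs}

There is no mutation in this section, so the game is almost surely absorbed in a constant configuration. Let $\rho^w(\xi)$ be the probability of absorption in the all-$1$ state. For a continuous function $f$ on $[0,1]$, define the scale function
\[
S_f(y)=\int_0^ye^{-\int_0^vf}\,dv\Big/\int_0^1e^{-\int_0^vf}\,dv .
\]

\subsection{General voting kernels}

\begin{thm}\label{thm:abs1}
In the setting of Theorem~\ref{thm:main}, let $\mu_n=0$ and $w_n=O(\pi_{\min})$. Put $f(y)=2G(y)/[y(1-y)]$. Then
\[
\max_{\xi\not\equiv0}\Big|\frac{\rho^{w_n}(\xi)}{S_f(p(\xi))}-1\Big|\to0.
\]
\end{thm}

\begin{proof}
Write $\rho=\rho^w$ and $S=S_f$. We have $|\sL^{w,0}p|\le CwW_1\le C'\Gamma$. By Taylor's formula, there is a constant $\lambda>0$ such that both $e^{\pm\lambda p(\xi_t)}$ are submartingales for all large $n$. Start from a density $p<\delta\le1$, and let $\alpha$ be the probability that the density reaches $[\delta,1]$. Optional stopping gives
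\begin{equation}\label{reach}
\frac{e^{\lambda p}-1}{e^{\lambda(\delta+\pi_{\max})}-1}\le\alpha\le\frac{1-e^{-\lambda p}}{1-e^{-\lambda\delta}}.
\end{equation}
Taking $\delta=1$ gives $\rho\le Cp$, and symmetrically $1-\rho\le C(1-p)$. Therefore $|\rho-S(p)|\le Cp(1-p)$. Since $\rho$ is harmonic,
\[
\big|\rho(\xi)-\E_\xi S(Y^{(n)}_t)\big|\le C\,\E_\xi\big[Y^{(n)}_t(1-Y^{(n)}_t)\big].
\]
For the limiting diffusion, $S(Y)$ is a bounded martingale. Its quadratic variation is finite, so $Y_t$ converges to $0$ or $1$. Letting $n\to\infty$ and then $t\to\infty$ shows that $\max_\xi|\rho(\xi)-S(p(\xi))|\to0$. This proves the assertion on $\{p\ge\delta\}$ for each $\delta>0$.

For $p<\delta$, the strong Markov property and (\ref{reach}) now give, uniformly,
\[
\rho(\xi)=\frac p\delta\,S(\delta)\big(1+O(\delta)+o(1)\big).
\]
Also $S(p)=(p/\delta)S(\delta)(1+O(\delta))$. Let $\delta\downarrow0$.
\end{proof}

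In the setting of Theorem~\ref{thm:rrg}, a single mutant of type $1$ therefore satisfies $N\rho^w\to S'_{w_\infty s}(0)$. Replacing $\chi_k$ by $\chi_k^{\rm pair}$ changes $\int_0^vs$ by a nonzero multiple of $v(1-v)$ when $d\neq0$. So for $d\ne0$ and $w_\infty>0$, the pair approximation also gives the wrong limit for this probability.

\subsection{Selection strengths independent of the population size}

On a $k$-regular graph with $N$ vertices, and for $\vep\in[0,1]$, consider the bounds
\begin{equation}\label{kimura}
S_{Nw(s-\vep)}(p^-)\le\rho^w(\xi)\le S_{Nw(s+\vep)}(p^+)\qquad\text{for all }\xi,
\end{equation}
where $p=p(\xi)$ and $p^\pm=p\pm\vep\min(p,1-p)$. If $d=0$, then $s$ is the constant $b/k-c$, and we allow any $k\ge2$.

\begin{thm}\label{thm:abs2}
\mbox{}
\begin{enumerate}
\item[$1^\circ$)] Let $d=0$. There is a constant $C$, depending only on $\Pi$, such that (\ref{kimura}) holds with $\vep=Cw$ for all $w\le1/C$ on every finite connected $k$-regular graph.
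\item[$2^\circ$)] For any $\Pi$, $k\ge3$, $\gap>0$ and $\vep\in(0,1]$, there are $w_0>0$ and $R$ such that (\ref{kimura}) holds for all $w\le w_0$ on every graph in $\cG(k,\gap,R)$. In particular, with probability tending to one, a random $k$-regular graph satisfies (\ref{kimura}) simultaneously for all $w\le w_0$.
\end{enumerate}
\end{thm}

Both parts follow from the next lemma. The point is that the drift, the noise and all error terms carry the same factor $W_1$.

\begin{lem}\label{lem:lyap}
On a finite connected $k$-regular graph, suppose that $\varphi$ vanishes on constant configurations, that $[\varphi]\le A$ for some $A\ge1$, and that
\[
|\oD+\sL\varphi-s(p)W_1|\le\eta W_1.
\]
Then (\ref{kimura}) holds whenever $C(\eta+Aw+|d|/N)\le\vep\le1$, where $C$ depends only on $\Pi$.
\end{lem}

\begin{proof}
Since $0\le\chi_k\le1$, the function $s$ is bounded in terms of $\Pi$, and $|s'|\le|d|$. Put $\tilde p=p+w\varphi$. As $|\varphi|\le A\min(p,1-p)$, we have $p^-\le\tilde p\le p^+$ if $C\ge1$. Also $|\nabla_x\tilde p|=(1+O(Aw))/N$. By Lemma~\ref{lem:gen},
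\[
\sL^{w,0}\tilde p=wW_1\big[s(\tilde p)+O(\eta+Aw)\big],\qquad\sum_xr^w(x,\cdot)(\nabla_x\tilde p)^2=\frac{2W_1}N\big(1+O(Aw)\big).
\]
Let $f=s\pm\vep$ and $S=S_{Nwf}$, so that $S''=-NwfS'$. For $y\in[0,1]$ with $|y-\tilde p|\le2/N$, we have $S'(y)=S'(\tilde p)(1+O(w))$. Hence
\[
S''(y)=-NwS'(\tilde p)\big[f(\tilde p)+O(w+|d|/N)\big].
\]
Taylor's formula with the Lagrange remainder now gives
\[
\sL^{w,0}(S\circ\tilde p)=wW_1S'(\tilde p)\big[s(\tilde p)-f(\tilde p)+O(\eta+Aw+|d|/N)\big].
\]
For large $C$, the process $S(\tilde p(\xi_t))$ is thus a supermartingale when $f=s+\vep$ and a submartingale when $f=s-\vep$. It is bounded and converges to the indicator of absorption in the all-$1$ state. Since $S$ is increasing, (\ref{kimura}) follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:abs2}]
$1^\circ$) We use the two-point recursion that underlies the first-order computations in \cite{C13,CMN,C18}. For $x\ne y$,
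\[
\sL[\xi(x)\dxi(y)]=(q\xi)(x)\dxi(y)+\xi(x)(q\dxi)(y)-2\xi(x)\dxi(y).
\]
For $x=y$, the left side is zero and the right side is $r(x,\xi)$. Averaging against $\pi(x)q^\ell(x,y)$ gives
\[
\sL W_\ell=2(W_{\ell+1}-W_\ell)-\sum_x\pi(x)q^\ell(x,x)r(x,\cdot).
\]
On a $k$-regular graph, $q(x,x)=0$ and $q^2(x,x)=1/k$. Therefore
\[
W_2=W_1+\tfrac12\sL W_1,\qquad W_3=W_2+\tfrac1kW_1+\tfrac12\sL W_2.
\]
It follows that $\varphi=\frac12[cW_1-b(W_1+W_2)]$ satisfies $\oD+\sL\varphi=(b/k-c)W_1$ exactly. Since $[W_\ell]\le1$, Lemma~\ref{lem:lyap} applies with $\eta=0$ and $A=1+|b|+|c|$.

$2^\circ$) Fix $\eta>0$. The choices in the proof of Lemma~\ref{lem:unif} work for all monomials at once, so we can take the same $T\ge1$ and $R$ for $g=\oD$ and $g=W_1$. Define
\[
\varphi_1=\int_0^TQ_t\oD\,dt,\qquad\varphi_2=\int_0^TQ_tW_1\,dt,\qquad\varphi=\varphi_1-s(p)\varphi_2.
\]
These functions vanish on constant configurations. Each $B^{X_i}_t$ is uniform, so (\ref{dual}) gives $|\varphi_i|\le[\varphi_i]\le CT$, and then $[\varphi]\le CT$. Since $s$ is affine, $\sL(s\circ p)=0$. Hence
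\[
\oD+\sL\varphi-s(p)W_1=Q_T\oD-s(p)Q_TW_1-\sum_xr(x,\cdot)\,\nabla_x(s\circ p)\,\nabla_x\varphi_2.
\]
The last sum is $O(TW_1/N)$. By (\ref{bar}) and Lemma~\ref{lem:unif}, the other two terms add up to $O(\eta\,p(1-p))$. The Poincar\'e inequality gives $W_1=\langle\xi,(I-q)\xi\rangle_\pi\ge\gap\,p(1-p)$.

So Lemma~\ref{lem:lyap} applies with $A=CT$, and with $C(\eta/\gap+T/N)$ in place of $\eta$. Choose $\eta$ small depending on $\vep$, then increase $R$, and finally choose $w_0$ small.
\end{proof}

Let $\rho_\sigma$ denote the probability that a single individual of type $\sigma$, placed at any given vertex, takes over the population.

\begin{cor}\label{cor:rule}
\mbox{}
\begin{enumerate}
\item[$1^\circ$)] Let $d=0$ and $b\ne ck$. There are $w_0>0$ and $N_0$, depending only on $\Pi$ and $k$, with the following property. On every connected $k$-regular graph with $N\ge N_0$ vertices and for all $0<w\le w_0$,
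\[
\rho_1>1/N>\rho_0\quad\text{if }b>ck,\qquad\rho_1<1/N<\rho_0\quad\text{if }b<ck.
\]
\item[$2^\circ$)] Take graphs as in Theorem~\ref{thm:rrg}, or any connected $k$-regular graphs if $d=0$. If $s(0)>0$, $s(1/2)>0$, $w\to0$ and $Nw\to\infty$, then $\rho_1\sim ws(0)$.
\end{enumerate}
\end{cor}

\begin{proof}
$1^\circ$) Exchanging the types changes the signs of $b$ and $c$, so we may assume $s>0$. For small $w$, the constant $a=Nw(s-Cw)$ lies in $[Nws/2,Nws]$. We have $S_a(y)=(1-e^{-ay})/(1-e^{-a})$, and so
\[
S_a(y)\ge y\Big(1-\frac{ay}2\Big)\Big(1+\frac a2\Big),\qquad1-S_a(1-y)\le\frac{ye^{ay}}{1+a/2}.
\]
Use the lower bound in (\ref{kimura}) at $p=1/N$ and at $p=1-1/N$. This gives
\[
N\rho_1\ge(1-C'w)(1+Nws/4),\qquad N\rho_0\le\frac{1+C'w}{1+Nws/4}.
\]
It suffices to have $C'w\le1/2$ and $Ns>8C'$.

$2^\circ$) Let $f=s\pm\vep$ with $\vep$ small. Then $\int_0^vf=vf(v/2)$ is at least a positive multiple of $v$ on $[0,1]$. So the denominator of $S_{Nwf}$ is asymptotic to $1/(Nwf(0))$. Its numerator at $(1\pm\vep)/N$ is asymptotic to $(1\pm\vep)/N$. Apply (\ref{kimura}) and let $\vep\downarrow0$.
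\end{proof}

\section*{List of frequent notations}

\begin{tabular}{ll}
$b,c,d$ & payoff parameters, (\ref{Pi})\\
$p$, $Y^{(n)}$ & the density and the time-changed density process\\
$\sL$, $Q_t$ & generator and semigroup of the voter model without mutation\\
$P_t$, $\sT_t$ & semigroups of the $q$-chain and of the driftless diffusion\\
$[H]$ & weighted Lipschitz constant, Section~\ref{sec:gen}\\
$W_\ell,V,\Gamma,\oD$ & local averages, Section~\ref{sec:gen}\\
$M,M_\ell,M_*$ & meeting times; $\Phi$ is the distribution function of $M$\\
$g\rightsquigarrow F$ & closure of $g$ by the polynomial $F$, (\ref{arrow})\\
$\kappa_\ell,\kappa_*,\chi_k$ & non-coalescence constants of the $k$-regular tree\\
$\rho^w$, $S_f$ & absorbing probability and scale function, Section~\ref{sec:abs}
\end{tabular}

\end{document}
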